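# SOLITON INTERFACES IN MODELS OF COMPETING ALLIANCES WITH ARBITRARY PREDATION RATES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean field May-Leonard equations for two alliances with any numbers of species and arbitrary predation rates. The soliton description of their interface was proposed for indistinguishable partners, and we show that this assumption can be removed. For any connected food web, a single stationary interface is exactly the symmetric two-species soliton, and each alliance has constant composition across it. The compositions are determined by the linear equations of a matrix game. For mutual predation, we find all spectrally stable single interfaces and show that their partners must be indistinguishable. For cyclic predation, we prove stability for four species and, when the effective predation rate is small, an oscillatory instability for every even number of species $N\geq8$.

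## 1. Introduction

Species that do not harm each other often share territory and form alliances against common enemies. In spatial versions of the May-Leonard model [1], rival alliances occupy domains separated by interfaces of empty sites [2,3]. The shape and stability of these interfaces determine which species meet at the battlefront.

Pereira, Menezes and Losano [4], extending Ref. [5], considered two alliances in which every species attacks every enemy at the same rate. They observed that the interface profile is independent of the number of species, and they modelled it by a hyperbolic tangent soliton whose height is measured numerically. Their reduction relies on the partners being indistinguishable, so that the equations can be summed over each alliance. Other food webs behave differently. For cyclic predation, simulations by Avelino et al. [3] show a static interface for $N=4,6$ and oscillating internal structures for $N\geq8$. Related boundary layers were seen in Ref. [6].

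The rigorous theory of such fronts mostly concerns two species, for which a comparison principle holds. Existence, uniqueness and stability are classical [7–9], some exact profiles are known [10], and the direction of propagation was recently determined [11,12]. With more species the comparison principle is generally lost. Li and Terracini [13] construct many-species solutions for very strong competition, with two species meeting at each interface. Rigidity results for other noncooperative systems appear in Refs. [14,15]. We know of no classification of interfaces between alliances of unequal partners.

In this paper, we give this classification for single interfaces, without assuming that the rates are symmetric, small or large. We then use it to study stability. Section 2 introduces the model and Sec. 3 its mean field equations. The classification is proved in Sec. 4, and stability is treated in Sec. 5. Conclusions and limitations are presented in Sec. 6.

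## 2. The Model

Each site is empty or holds one individual. Individuals move, reproduce into empty sites, and kill enemies, leaving vacancies. As in Ref. [4], all species have diffusion parameter $D>0$ and reproduction parameter $r>0$, and partners do not attack each other.

The species of the first alliance are labelled by $i$ and those of the second by $j$. The two alliances may have different sizes. Species $j$ kills species $i$ at rate $rP_{ij}$, and $i$ kills $j$ at rate $rQ_{ji}$. Here $P$ and $Q$ are arbitrary nonnegative matrices.

Predation is *mutual* if $Q=P^T$. The model of Ref. [4] is the mutual model with all entries equal to $p/r$. In the *cyclic* model [3], an even number $N$ of species lie on a ring and each kills the next at rate $p$. Its alliances are the odd and the even species.

## 3. Mean Field Equations

We measure time in units of $1/r$ and the coordinate normal to the interface in units of $\sqrt{D/r}$. The densities obey

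$$\dot u_i=Lu_i-u_i(Pv)_i,\qquad \dot v_j=Lv_j-v_j(Qu)_j, \tag{1}$$

where

$$L=\partial_x^2+\phi_0,\qquad \phi_0=1-\sum_iu_i-\sum_jv_j .$$

The scalar field of the soliton model is $\Phi=\sum_i u_i-\sum_j v_j$.

A *stationary interface* is a time-independent solution with $u_i,v_j,\phi_0\geq0$ and

$$(u,v)(-\infty)=(0,\beta),\qquad (u,v)(+\infty)=(\alpha,0),$$

where $\alpha$ and $\beta$ are probability vectors. It is real analytic, because it solves polynomial differential equations. Each density is either identically zero or everywhere positive. In the second case the species is called *present*.

Every present species has a present predator. Otherwise its density would be positive and concave on the whole line, hence constant, although it vanishes at one end.

The food web of an interface is *connected* if some present species reaches all the other present species through chains of predation among them. For mutual predation this is ordinary connectedness of the graph.

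### 3.1. The interface profile

For one species on each side and a common rate $\gamma>0$, the stationary equations are

$$LU=LV=\gamma UV,\qquad \phi_0=1-U-V. \tag{2}$$

We use two published facts.

* The bistable two-species system has a monotone travelling front from $(0,1)$ to $(1,0)$. Its speed is unique, and its profile is unique up to translation [7,8]. By symmetry, the front here is stationary and can be centred so that $V(x)=U(-x)$. We call it the *soliton of rate* $\gamma$.
* The linearization at this front has no spectrum with positive real part. Zero is a simple isolated eigenvalue, with eigenfunction $(U',V')$ [9].

With $S=U+V$, Eq. (2) becomes

$$L\Phi=0,\qquad LS=\tfrac{\gamma}{2}(S^2-\Phi^2). \tag{3}$$

Let us insert the profile $\Phi=\tanh kx$ of Ref. [4]. The first equation gives $\phi_0=HZ$, with $Z=\operatorname{sech}^2kx$ and $H=2k^2$. The second becomes

$$H(1-2H)Z+2H^2Z^2=\tfrac{\gamma}{2}\left[(1-2H)Z+H^2Z^2\right].$$

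Since $H<1$, this profile is exact only for $\gamma=4$ and $H=1/2$. Exact solutions of this type go back to Ref. [10]. From now on, "soliton" means the exact solution of Eq. (2).

## 4. Soliton Topological Model

For general $P$ and $Q$, summing Eq. (1) over an alliance does not give closed equations. Nevertheless, the soliton describes the interface exactly.

**Theorem 1.** *For a stationary interface with connected food web, the following are equivalent.*

*(i) Every ratio $u_i/v_j$ of present species is strictly increasing.*

*(ii) The equation $Lw=0$ has a solution with exactly one zero.*

*(iii) Up to translation, $u=\alpha U$ and $v=\beta V$, where $(U,V)$ is the soliton of some rate $\gamma>0$, and*

$$(P\beta)_i=(Q\alpha)_j=\gamma\quad\text{whenever }\alpha_i>0,\ \beta_j>0. \tag{4}$$

*Conversely, any probability vectors satisfying Eq. (4) with $\gamma>0$ give a stationary interface in this way.*

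Conditions (i) and (ii) express that there is a single wall, rather than a stack of walls. Condition (i) holds if all densities are monotone, but it does not require this. For mutual predation, Eq. (1) gives $L\Phi=0$, so it suffices that $\Phi$ vanishes only once.

The converse statement follows by substitution, and (iii) implies (i) because the soliton is monotone. We prove (i) ⇒ (ii) ⇒ (iii). In this section all indices refer to present species.

### 4.1. Envelopes of the alliances

The logarithmic slopes $y_i=u_i'/u_i$ and $z_j=v_j'/v_j$ satisfy

$$y_i'+y_i^2+\phi_0=(Pv)_i,\qquad z_j'+z_j^2+\phi_0=(Qu)_j. \tag{5}$$

We define four positive $C^1$ functions, equal to one at the origin, by

$$\frac{\hat u'}{\hat u}=\max_i y_i,\quad \frac{\hat v'}{\hat v}=\min_j z_j,\quad \frac{\check u'}{\check u}=\min_i y_i,\quad \frac{\check v'}{\check v}=\max_j z_j .$$

By analyticity, the line splits into a locally finite family of intervals, on each of which every envelope is a multiple of one density. We can therefore write

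$$L\hat u=\hat a\,\hat u\hat v,\quad L\hat v=\hat b\,\hat u\hat v,\quad L\check u=\check a\,\check u\check v,\quad L\check v=\check b\,\check u\check v,$$

with positive, piecewise smooth coefficients.

The key observation is that these coefficients are monotone for any $P$ and $Q$. On an interval where $\hat u\propto u_i$ and $\hat v\propto v_j$, we have $\hat a=(Pv)_i/\hat v$ and $\hat b=(Qu)_j/\hat u$. Thus

$$\frac{\hat a'}{\hat a}=\sum_l\frac{P_{il}v_l}{(Pv)_i}\,(z_l-\min z)\geq0,\qquad \frac{\hat b'}{\hat b}=\sum_k\frac{Q_{jk}u_k}{(Qu)_j}\,(y_k-\max y)\leq0. \tag{6}$$

At a junction of two intervals, the derivative of a maximum can only jump upwards, and that of a minimum only downwards. By Eq. (5), $\hat a$ can only jump upwards and $\hat b$ only downwards. For the other pair all signs are reversed. Hence

$$\hat a,\ \check b\ \text{ are nondecreasing},\qquad \hat b,\ \check a\ \text{ are nonincreasing}. \tag{7}$$

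For a solution $w$ of $Lw=0$, we use the Wronskian

$$B[f]=wf'-w'f,\qquad B[f]'=w\,Lf .$$

### 4.2. The zero mode

Assume (i). Then $\check u/\check v$ is strictly increasing, being locally a multiple of some $u_i/v_j$. Consider

$$\Omega=\check v^2(\check u/\check v)'=-\check u^2(\check v/\check u)'\geq0 .$$

The function $\check u$ is bounded for $x>0$, because $\check u/u_i$ is nonincreasing. Similarly, $\check v$ is bounded for $x<0$. The two expressions show that $\Omega$ is integrable on the line, so it cannot be strictly monotone.

Since $\Omega'=\check u\check v(\check a\check v-\check b\check u)$, the strictly increasing function $\check u/\check v-\check a/\check b$ must change sign at some point $x_0$. Put $\mu=\check u(x_0)/\check v(x_0)$ and $W=\check u-\mu\check v$. By Eq. (7), for $x\neq x_0$,

$$(x-x_0)W>0,\qquad (x-x_0)LW=(x-x_0)\,\check u\check v\,(\check a-\mu\check b)\leq0 .$$

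We now apply Sturm's comparison argument. Let $Lw=0$, with $w(x_0)=0$ and $w'(x_0)=1$, and suppose $w$ has a next zero $x_1>x_0$. Then $B[W]$ vanishes at $x_0$ and is nonincreasing on $[x_0,x_1]$. This contradicts $B[W](x_1)=-w'(x_1)W(x_1)>0$. Zeros to the left are excluded in the same way, so (ii) holds.

### 4.3. The composition of the alliances

Assume (ii), with $w(x_0)=0$ and $w'(x_0)=1$. On each side of $x_0$, the function $|w|$ is positive and concave. Hence $0\leq w'\leq1$.

We first determine the boundary terms. Let $f>0$ satisfy $Lf\geq0$. For $x>x_0$, the function $B[f]=w^2(f/w)'$ is nondecreasing. If it is positive somewhere, integration shows that $f$ is unbounded. Thus $B[f]\leq0$ for every density, and therefore for every envelope.

If the limit of $B[f]$ at $+\infty$ is $-\delta<0$, then

$$f(x)\geq\delta\,w(x)\int_x^\infty \frac{dx'}{w(x')^2}\geq\delta,$$

where we used $w(x')\leq w(x)+x'-x$. This is impossible if $f\to0$ or if $w$ is bounded. The same reasoning applies on the left. For each envelope $f$, we conclude that

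$$B[f](\pm\infty)\leq0,\quad\text{with equality if } f(\pm\infty)=0\text{ or } w\text{ is bounded}. \tag{8}$$

Let $a_0$ and $b_0$ be the right limits of $\hat a$ and $\hat b$ at $x_0$, and put $\hat W=b_0\hat u-a_0\hat v$. By Eq. (7),

$$B[\hat W]'=\hat u\hat v\left[b_0\,w\,(\hat a-a_0)+a_0\,w\,(b_0-\hat b)\right], \tag{9}$$

and both terms in the bracket are nonnegative. The ratio $\hat u/u_i$ is nondecreasing and $\hat v/v_j$ is nonincreasing, so $\hat u(-\infty)=\hat v(+\infty)=0$. Equation (8) then gives

$$B[\hat W](+\infty)\leq0\leq B[\hat W](-\infty).$$

It follows that $B[\hat W]\equiv0$, and that $\hat a$ and $\hat b$ are constant.

On any one of our intervals, consider the set of species proportional to the hatted envelope of their alliance. Equality in Eq. (6) shows that this set contains all predators of its members. By connectedness, it contains a fixed species that reaches all the others, together with a fixed predator of that species. Call these two $u_*$ and $v_*$. They do not depend on the interval, so $\hat u\propto u_*$ and $\hat v\propto v_*$ on the whole line.

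In particular, $\hat W$ is bounded. It is not zero, because at $+\infty$ we have $\hat v\to0$, while $\hat u$ dominates a multiple of a density with $\alpha_i>0$. Since $B[\hat W]=0$, the function $w$ is a multiple of $\hat W$ and is also bounded.

We can now repeat Eq. (9) with the other envelopes. Both terms are nonpositive, and all boundary terms vanish by Eq. (8). Hence $\check a$ and $\check b$ are constant, and the same argument gives $\check u\propto u_*$ and $\check v\propto v_*$.

The largest and smallest logarithmic slopes in each alliance therefore coincide. Thus $u=\alpha U$ and $v=\beta V$, where $U$ and $V$ are the total densities.

### 4.4. The balance between the alliances

Substitution in Eq. (1) shows that the numbers $(P\beta)_i$ share a value $\gamma>0$ and the numbers $(Q\alpha)_j$ share a value $\tilde\gamma>0$. Moreover, $LU=\gamma UV$ and $LV=\tilde\gamma UV$. Direct differentiation shows that

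$$\frac{1-\tilde\gamma}{1+\gamma}\left(\frac{U'^2+U^2}{2}-\frac{U^3}{3}\right)+\frac{1-\gamma}{1+\tilde\gamma}\left(\frac{V'^2+V^2}{2}-\frac{V^3}{3}\right)+U'V'+UV\phi_0$$

is constant. Equating its limits at $\pm\infty$ gives $1-\tilde\gamma^2=1-\gamma^2$, which proves Eq. (4).

It remains to check monotonicity. Since $\hat W$ is a combination of $U$ and $V$ annihilated by $L$, it is a multiple of $\Phi=U-V$. Thus $\Phi\propto w$ and $\Phi'\geq0$. Differentiating Eq. (5) for $y=U'/U$ yields

$$y''+2yy'-(2+\gamma)Uy=-(1+\gamma)\Phi'\leq0 .$$

So $y$ has no negative minimum. It tends to zero at $+\infty$, and it is positive near $-\infty$, where $U$ is convex. Hence $U'\geq0$, and likewise $V'\leq0$. The uniqueness quoted in Sec. 3.1 identifies $(U,V)$ with the soliton. ∎

### 4.5. Disconnected food webs

Connectedness cannot be dropped. Take two mutual pairs with $P=\operatorname{diag}(2\gamma,2\gamma)$, and set $\alpha_{1,2}=\frac12\pm\delta$. We seek $u_k=(S_k+\alpha_k\Phi)/2$ and $v_k=(S_k-\alpha_k\Phi)/2$, with $\Phi$ odd and $S_k$ even. The equations are

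$$L\Phi=0,\qquad LS_k=\gamma(S_k^2-\alpha_k^2\Phi^2).$$

At $\delta=0$ the soliton solves them, with $S_k=S/2$. The linearization in $(\Phi,S_1+S_2)$ is the two-species one. It is invertible in this class, because $(\Phi',S')$ has the opposite parity. The linearization in $S_1-S_2$ is $L-\gamma S$. This is also invertible, by Eq. (10) below and its limit $\partial_x^2-\gamma$ at both ends.

The implicit function theorem, applied to $H^2$ corrections of $(\Phi,\alpha_kS)$, gives a solution for small $\delta$ in which $\Phi$ has one zero. Each $u_k$ is positive on a half-line $x\geq-R$ by continuity. It is positive further left because there $u_k''=(2\gamma v_k-\phi_0)u_k$ has a positive coefficient. Also $v_k(x)=u_k(-x)$, and $\phi_0''\leq\phi_0(1-\phi_0)$ excludes a negative minimum of $\phi_0$.

This interface satisfies (ii). However, $u_1$ and $u_2$ decay at the different rates $\sqrt{2\gamma\alpha_k}$, so they are not proportional.

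## 5. The Stability of the Interfaces

An interface is *unstable* if the linearization of Eq. (1) on $L^2$ has spectrum in $\operatorname{Re}\sigma>0$, and *stable* otherwise. The limiting reaction matrices have real nonpositive eigenvalues, so spectrum in this half-plane consists of isolated eigenvalues of finite multiplicity. The semigroup is analytic, so exponential growth of a perturbation implies instability.

Consider an interface of the form (iii). We use the identity

$$-\int\xi\,(L-\gamma V)\xi=\int U^2\left[(\xi/U)'\right]^2\geq0. \tag{10}$$

Its right side is $O(1/R)$ when $\xi$ is $U$ cut off on a scale $R$.

Perturbations of an absent species $i$ evolve under $L-(P\beta)_iV$. By Eq. (10), they grow exactly when $(P\beta)_i<\gamma$. Stability therefore requires

$$(P\beta)_i\geq\gamma,\qquad (Q\alpha)_j\geq\gamma\qquad\text{for all species}. \tag{11}$$

Equations (4) and (11) say that $(\alpha,\beta)$ is a Nash equilibrium with equal losses, in the game where the alliances minimize $\alpha\cdot P\beta$ and $\beta\cdot Q\alpha$.

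For present species, write the perturbations as $\alpha_i\xi_i$ and $\beta_j\eta_j$, and let $\Sigma$ be their sum. With the stochastic matrices $\mathsf P_{ij}=P_{ij}\beta_j/\gamma$ and $\mathsf Q_{ji}=Q_{ji}\alpha_i/\gamma$, we find

$$\dot\xi=(L-\gamma V)\xi-\gamma U\mathsf P\eta-U\Sigma\mathbf 1,\qquad \dot\eta=(L-\gamma U)\eta-\gamma V\mathsf Q\xi-V\Sigma\mathbf 1 .$$

Multiples of $\mathbf 1$ form an invariant block, which is the stable two-species problem. Modulo this block, the terms in $\Sigma$ disappear.

The remaining system can be made block triangular. An eigenvector $e$ of $\mathsf{PQ}$ with eigenvalue $\zeta^2\neq0$ gives the invariant pair of directions $(e,\mathsf Qe)$. If there is none, $\mathsf P$ or $\mathsf Q$ has a kernel vector, which gives a stable block $L-\gamma U$ or $L-\gamma V$. We pass to the quotient and repeat.

After rescaling, the coupling terms in a pair are $\gamma\zeta U\eta$ and $\gamma\zeta V\xi$. Splitting according to $\eta(x)=\pm\xi(-x)$ gives the operators $M_{\pm\zeta}$, where

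$$M_\zeta\,\xi=(L-\gamma V)\xi+\gamma\zeta\,U\,\xi(-x). \tag{12}$$

Thus the interface is stable exactly when Eq. (11) holds and $M_\zeta$ is stable whenever $\zeta^2$ is a nonzero eigenvalue of $\mathsf{PQ}$ modulo constants.

### 5.1. Mutual predation

**Theorem 2.** *Let $Q=P^T$. A stationary interface on which $\Phi$ vanishes once is stable if and only if it has the form (iii), satisfies Eq. (11), and has $P_{ij}=\gamma$ for all present $i$ and $j$.*

*Proof.* Suppose first that the food web is disconnected. Let $\Phi_1$ and $\Phi_2$ be the contributions of two of its components to $\Phi$. They are bounded solutions of $L\Phi_k=0$, so their Wronskians with $\Phi$ vanish, and both are multiples of $\Phi$. Some nontrivial combination $F=d_1\Phi_1+d_2\Phi_2$ therefore vanishes on the interface.

Under the dynamics of the present species, $\dot F=LF$. Since the stationary value of $F$ is zero, its linear perturbation obeys the same equation with the stationary $\phi_0$. A nonzero potential well in one dimension always has a bound state, so this perturbation grows.

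If the web is connected, Theorem 1 applies. The matrices $\mathsf P$ and $\mathsf Q$ are adjoint for the weights $\alpha$ and $\beta$. Hence $\mathsf{PQ}$ has a positive eigenvalue modulo constants unless $\mathsf P$ annihilates all vectors of zero $\beta$-mean. The latter condition is equivalent to $P_{ij}=\gamma$ for all present pairs. It remains to show that $M_\zeta$ is unstable for $\zeta>0$.

For $\sigma>0$, let $\xi_\sigma>0$ solve $(\sigma-L+\gamma V)\xi_\sigma=\mathbb 1_{[-1,1]}$. Then

$$\int_{-1}^1\xi_\sigma=\max_\xi\left[2\int_{-1}^1\xi-\int\xi(\sigma-L+\gamma V)\xi\right].$$

Large multiples of the cutoff functions used in Eq. (10) show that this diverges as $\sigma\to0$. By Harnack's inequality, so does the minimum of $\xi_\sigma$ on $[-1,1]$. Thus $M_\zeta\xi_\sigma\geq\sigma\xi_\sigma$ for small $\sigma$. Since $e^{tM_\zeta}$ preserves positivity, $e^{tM_\zeta}\xi_\sigma\geq e^{\sigma t}\xi_\sigma$. ∎

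If the entries of $P$ are positive and distinct, a stable single interface therefore contains just one species from each alliance. These interfaces correspond exactly to the entries that are smallest in both their row and their column.

### 5.2. Cyclic predation

In the cyclic model all species are present, because each present species needs its predator. By Theorem 1, there is exactly one single interface, up to translation. It has $\alpha_i=\beta_j=2/N$ and $\gamma=2p/(Nr)$.

**Theorem 3.** *For $N=4$, this interface is stable for all $p,r>0$. There is a constant $\gamma_0>0$, independent of $N$, such that for every even $N\geq8$ with $2p/(Nr)<\gamma_0$ it has a nonreal eigenvalue with positive real part.*

*Proof.* The matrix $\mathsf{PQ}$ is a cyclic permutation, so $\zeta$ runs over the $N$th roots of unity other than $\pm1$. By conjugation, we may take $\zeta=e^{i\theta}$ with $0<\theta<\pi$. Let $s$, $c$ and $\tau$ be the sine, cosine and tangent of $\theta/2$.

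The even and odd parts $\chi$ and $\psi$ of an eigenfunction of $M_\zeta$ satisfy

$$(\sigma-L)\chi+\gamma\tfrac{1-\zeta}{2}(S\chi-\Phi\psi)=0,\qquad (\sigma-L)\psi+\gamma\tfrac{1+\zeta}{2}(S\psi-\Phi\chi)=0. \tag{13}$$

Multiplying the second equation by $-i\tau$ makes the system symmetric. For $\sigma=\epsilon+i\omega$, its bilinear form is $\mathcal R+i\mathcal I$, where, on real pairs,

$$\mathcal R=h[\chi]+\epsilon\|\chi\|^2+\tau\omega\|\psi\|^2+\gamma s^2q,\qquad \mathcal I=\omega\|\chi\|^2-\tau\left(h[\psi]+\epsilon\|\psi\|^2\right)-\gamma sc\,q,$$

$$h[\chi]=\int(\chi'^2-\phi_0\chi^2),\qquad q=\int\left[S(\chi^2+\psi^2)-2\Phi\chi\psi\right].$$

Write the eigenfunction as $\Psi_1+i\Psi_2$, with $\Psi_1$ and $\Psi_2$ real pairs. Testing against its conjugate gives

$$\mathcal R[\Psi_1]+\mathcal R[\Psi_2]=0,\qquad \mathcal I[\Psi_1]+\mathcal I[\Psi_2]=0. \tag{14}$$

The form $q$ is positive because $S>|\Phi|$. The form $h$ is nonnegative on odd functions, because $\Phi$ is a positive solution of $L\Phi=0$ for $x>0$. The second identity therefore shows that $\epsilon>0$ forces $\omega>0$.

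*Four species.* Here $s^2=1/2$. Minimizing $q$ over $\psi$ and using Eq. (3), we get

$$h[\chi]+\tfrac\gamma2q\geq h[\chi]+\int\frac{LS}{S}\,\chi^2=\int S^2\left[(\chi/S)'\right]^2\geq0 .$$

If $\epsilon>0$, then $\mathcal R$ is positive definite, contradicting Eq. (14).

*The weak predation limit.* Put $\rho=\sqrt\gamma\,x/2$ and $E=4\phi_0/\gamma$. Evaluating Eq. (3) at the maximum of $\phi_0$ gives $E\leq2$. The same equations give

$$\Phi_{\rho\rho}=-E\Phi,\qquad E-\tfrac\gamma4E_{\rho\rho}=2(1-\Phi^2)+O(\gamma).$$

The first shows that $\Phi_\rho$ is bounded uniformly in $\gamma$. Inverting the second then gives $E=2(1-\Phi^2)+O(\sqrt\gamma)$. Integrating the first, we find $\Phi_\rho^2=(1-\Phi^2)^2+O(\sqrt\gamma)$.

Since $\Phi$ is odd and monotone, it converges uniformly to $T=\tanh\rho$ as $\gamma\to0$. Thus $(4/\gamma)M_\zeta$ differs from

$$M^0_\zeta\,\xi=\xi_{\rho\rho}+2(1-T^2)\xi-2(1-T)\xi+2\zeta(1+T)\,\xi(-\rho)$$

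by an operator whose norm tends to zero, uniformly in $\theta$.

For $M^0_\zeta$, the preceding formulas hold with $(\gamma,S,\Phi,\phi_0)$ replaced by $(4,1,T,2-2T^2)$. Pairing its eigenvalue equation with $\bar\xi$ gives

$$|\omega|\,\|\xi\|^2\leq2\int(1+T)\,|\xi(\rho)\xi(-\rho)|\leq2\|\xi\|^2 .$$

We now exclude eigenvalues with small $\epsilon>0$ when $0<\theta\leq\pi/4$.

*Two inequalities.* Normalize integrals by the measure $d\rho/2$. Write $\chi=f\operatorname{sech}\rho$, $\psi=g\operatorname{sech}\rho$ and $\langle F\rangle=\frac12\int_{-1}^1F\,dT$. We use the Darboux factorization $A=\partial_\rho+T$, for which $A^*A=1-L$ and $AA^*=1-\partial_\rho^2$.

If $\langle f\rangle=0$, then $\chi=A^*\varphi$ for some $\varphi$, and $h[\chi]=\|\varphi'\|^2+\|\varphi''\|^2$. Integration by parts gives

$$\langle T^2f\rangle=\int\operatorname{sech}\rho\left(\tfrac13\varphi'-\tfrac T3\varphi''\right),\qquad \langle T^4f\rangle=\int\operatorname{sech}\rho\left(\tfrac{5+T^2}{15}\varphi'-\tfrac{T+T^3}{5}\varphi''\right).$$

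The squared norms of the coefficient pairs are $\frac4{27}$ and $\frac{428}{3375}+\frac{92}{2625}$. By Cauchy–Schwarz,

$$|\langle T^2f\rangle|\leq0.385\sqrt{h[\chi]},\qquad |\langle T^4f\rangle|\leq0.403\sqrt{h[\chi]}. \tag{15}$$

On the same subspace, with $G=g-Tf$,

$$\mathcal R\geq h[\chi]+4s^2\langle G^2\rangle+\tau\omega\langle g^2\rangle . \tag{16}$$

Thus $\mathcal R$ is positive definite there. By Eq. (14), an eigenfunction with $\epsilon>0$ has $\langle f\rangle\neq0$, and we normalize it by $\langle f\rangle=1$.

*A trial function.* The next step follows the saddle point principle for complex symmetric forms [16]. Take the real pair $X$ with $(f,g)=(1,3T/4)$, and set $Y=\Psi_2$. Both $X-\Psi_1$ and $Y$ lie in the subspace above. The eigenvalue equation gives $\mathcal R[\Psi_1,X]=\mathcal I[Y,X]$. With Eq. (14), this yields

$$0\leq\mathcal R[X-\Psi_1]=\mathcal R[X]-2\mathcal I[X,Y]-\mathcal R[Y]. \tag{17}$$

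Let $f,g,G$ now refer to $Y$, and put $\kappa=\frac94-c^2+\frac34\epsilon+\frac25\omega$. Using $-L(T\operatorname{sech}\rho)=(3-4T^2)\,T\operatorname{sech}\rho$, we compute

$$\mathcal R[X]=-1+\epsilon+\tfrac3{16}\tau\omega+\tfrac{11}4s^2,$$

$$-\mathcal I[X,Y]/\tau=\langle T(\kappa-3T^2)G\rangle+\langle[(\kappa-3c^2)T^2-3T^4]f\rangle-\tfrac25\omega\langle Tg\rangle .$$

Insert these in Eq. (17), and complete the three squares using Eqs. (15) and (16). Since $\frac3{16}+\frac4{75}<0.241$, we obtain

$$1-\epsilon\leq\tfrac{11}4s^2+0.241\,\tau\omega+\frac{\frac{36}{175}+\frac13(\kappa-\frac95)^2}{4c^2}+\tau^2\left(0.385\,|3c^2-\kappa|+1.209\right)^2. \tag{18}$$

Set $\epsilon=0$ on the right. This expression is convex in $\omega$, so it suffices to bound it at $\omega=0$ and $\omega=2$. The first two terms increase with $\theta$. So does the fourth, which is the square of $0.77\sin\theta+(0.34275-0.154\,\omega)\tau$. The third is convex in $c^2$. Evaluation at the endpoints of $0\leq\theta\leq\pi/4$ gives these upper bounds:

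| | first | second | third | fourth | sum |
|---|---|---|---|---|---|
| $\omega=0$ | 0.403 | 0 | 0.077 | 0.472 | 0.952 |
| $\omega=2$ | 0.403 | 0.200 | 0.076 | 0.313 | 0.992 |

Both sums are below one. By uniform continuity, Eq. (18) fails for some fixed small $\epsilon=\epsilon_0>0$ throughout this range of $\theta$ and $\omega$.

*Continuation.* At $\theta=0$, the limiting system (13) is triangular. Its only eigenvalue with positive real part is $\sigma=1$, with $\chi=\operatorname{sech}\rho$. Hence the line $\operatorname{Re}\sigma=\epsilon_0$ is free of spectrum for all $0\leq\theta\leq\pi/4$.

The spectrum to the right of this line is discrete and uniformly bounded. Its total multiplicity is therefore constant in $\theta$, and it is unchanged by sufficiently small bounded perturbations [17]. By compactness, one bound $\gamma_0$ works for all these $\theta$. Taking $\theta=2\pi/N$ gives an unstable eigenvalue for every even $N\geq8$. It is nonreal by Eq. (14). ∎

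## 6. Conclusion and Discussion

The soliton description of Ref. [4] extends from a single predation rate to arbitrary predation matrices. For a connected food web, all single stationary interfaces are found by solving the linear equations (4). The vacancy profile depends on the web only through the number $\gamma$, and the hyperbolic tangent formula is exact precisely when $\gamma=4$.

The remaining information about the web enters through stability. For mutual predation, indistinguishability of the present partners, which is an assumption in Ref. [4], is necessary for a stable single interface. An arbitrarily small generic change of the rates leaves only one species from each side in such an interface. For cyclic predation, the static interface exists for every even $N\geq4$. It has an oscillatory instability for all even $N\geq8$ when $p/r$ is small, and for any $p/r$ when $N$ is large. This provides a mechanism for the dynamical structures reported in Ref. [3].

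These results concern flat interfaces of the mean field equations, and stability is meant in the spectral sense. We have not classified stacks of several walls, decided the cyclic case $N=6$, or constructed the oscillating states. We have also not computed $\gamma_0$, so Theorem 3 does not certify the particular rates simulated in Ref. [3].
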